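\documentclass[11pt,letterpaper]{article}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\newcommand{\CSP}{\operatorname{\#CSP}^{\geq 0}}
\newcommand{\CSPtwo}{\operatorname{\#CSP}^{\geq 0}_{\leq 2}}
\newcommand{\BIS}{\mathsf{\#BIS}}
\newcommand{\SAT}{\mathsf{\#SAT}}
\newcommand{\IS}{\mathsf{\#IS}}
\newcommand{\PMP}{\mathsf{\#PM}}
\newcommand{\PNSAT}{\mathsf{\#1P1NSAT}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\NEQ}{\mathrm{NEQ}}
\newcommand{\NAND}{\mathrm{NAND}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\IMP}{\mathrm{IMP}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\ADD}{\mathrm{ADD}}
\newcommand{\Neqconj}{\textup{NEQ-conj}}
\newcommand{\Imconj}{\textup{IM-conj}}
\newcommand{\APred}{\leq_{AP}}
\newcommand{\APeq}{=_{AP}}

\newcommand{\mainstatement}{%
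Fix a finite set $\Gamma$ of Boolean relations. When $\Gamma\subseteq\Neqconj$, and when all members of $\Gamma$ are basically binary, $\CSPtwo(\Gamma)$ can be evaluated exactly in polynomial time, so it has an FPRAS. For every other $\Gamma$ the following hold.
\begin{itemize}
\item $\CSPtwo(\Gamma)\APeq\BIS$ whenever $\Gamma\subseteq\Imconj$.
\item $\PMP\APred\CSPtwo(\Gamma)$ whenever $\Gamma\not\subseteq\Imconj$.
\item $\CSPtwo(\Gamma)\APeq\SAT$ whenever $\Gamma\not\subseteq\Imconj$ and some member of $\Gamma$ is not a delta matroid.
\end{itemize}}

\begin{document}
\title{A short proof of the classification of degree two\\ Boolean \#CSPs with variable weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McQuillan classified the approximation complexity of Boolean counting constraint satisfaction problems in which each variable has non-negative weights and occurs at most twice. Each such problem is tractable, or at least as hard as $\BIS$ or counting perfect matchings, with equivalence to $\BIS$ or $\SAT$ in specified cases. We give a short proof of the whole theorem. One reduction makes small projections of the faces of a relation available as constraints, and most of the projections we need can be read off from the minimal clauses that the relation implies. The proof uses no earlier classification theorem. Its only outside inputs are three standard facts about $\SAT$ and $\BIS$.
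\end{abstract}

\section{Introduction}

A Boolean counting constraint satisfaction problem, or \#CSP, takes a list of constraints on $0/1$ variables and returns the number of assignments that obey them all. To count the independent sets of a graph, put a variable on each vertex and forbid two 1s on an edge. To count its perfect matchings, put a variable on each edge and demand a single 1 around each vertex.

The second encoding uses each variable only twice. This restriction obstructs the usual gadget constructions, because a value can no longer be copied freely. McQuillan \cite{McQ12} nevertheless obtained a classification for such problems, provided that the input may weight the variables. We give a simpler proof of his theorem.

\subsection{Variable weights and degree bounds}

We keep the notation of \cite{McQ12}. An input to $\CSP(\Gamma)$ has constraints from a fixed finite set of relations $\Gamma$, and two non-negative rational weights for each variable, one for each value. The output is the total weight of the satisfying assignments. In $\CSPtwo(\Gamma)$ no variable may occur more than twice.

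\subsection{Main result}

The classification compares $\CSPtwo(\Gamma)$, under approximation-preserving reductions $\APred$, with three problems. These count the satisfying assignments of a CNF formula ($\SAT$), the independent sets of a bipartite graph ($\BIS$), and the perfect matchings of a graph ($\PMP$).

Four classes of relations appear. Those in NEQ-conj are built from constants, equalities and disequalities, and those in IM-conj from constants and implications. Basically binary relations split into independent unary and binary pieces. Delta matroids obey an exchange axiom. Section \ref{sec:defs} has the definitions.

\begin{theorem}[McQuillan \cite{McQ12}]\label{thm:main}
\mainstatement
\end{theorem}

\subsection{The proof}

Maximise a linear function over a relation $R$, and then forget some coordinates. We call the result a \emph{shadow} of $R$. Variable weights make every shadow with at most three tuples available as a constraint (Lemma \ref{lem:shadow}). Failing to lie in one of the four classes always produces such a shadow. In the following table a \emph{flip} complements some coordinates, $\EQ_3$ is ternary equality, and $\PM_3$ is the ternary ``exactly one'' relation.
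\begin{center}
\begin{tabular}{|l|l|l|}
\hline
If $R$ is not & then its shadows include & by\\
\hline
in IM-conj & $\NEQ$ & Lemma \ref{lem:neq}\\
in NEQ-conj & a flip of $\NAND$ & Lemma \ref{lem:nand}\\
basically binary & a flip of $\EQ_3$ or of $\PM_3$ & Lemma \ref{lem:ternary}\\
a delta matroid & a flip of $\EQ_3$ & Lemma \ref{lem:nondelta}\\
\hline
\end{tabular}
\end{center}
The first three rows rest on one observation: if a clause is minimal among those implied by $R$, then ``exactly one of its literals is true'' is a shadow of $R$. The last row needs one explicit linear function. With these shadows in hand, independent sets and perfect matchings can be encoded directly.

\subsection{Related work}

The proof in \cite{McQ12} generalises delta matroids to ``terraced signatures'' and obtains its gadgets through five lemmas on these and on pinning-minimal structures. It then appeals to the unbounded-degree classification of Bulatov et al.\ \cite{BDGJM13}. We need neither the signature theory nor that classification. McQuillan's machinery also yields results on weighted constraints, which we do not reprove. We know of no proof of Theorem \ref{thm:main} by another author. The subject is also treated in McQuillan's thesis \cite{McQ13}; our comparison is with \cite{McQ12} only.

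Several ingredients are borrowed. Using large weights to maximise a linear function, and aiming for $\EQ_3$ or $\PM_3$, are both from \cite{McQ12}. Feder \cite{Fed01} discovered that relations other than delta matroids allow values to be copied. Our version, Lemma \ref{lem:nondelta}, is essentially one direction of the known description of delta matroids by the edges of their polytopes (see \cite{Lar25}). Minimal clauses are the classical prime implicates, used in \cite{CKZ08} to recognise classes of Boolean relations. Simulating weights by implications is from \cite{BDGJM13}, and splitting vertices to reduce degrees in matching problems goes back to Fisher \cite{Fis66}. What we add is the use of minimal clauses to find shadows. This removes the need to analyse the structure of delta matroids, and it gives the hardness results directly.

The problem $\PMP$ was open when Theorem \ref{thm:main} appeared. A recent preprint of OpenAI \cite{Ope26}, simplified by Liu and Meng \cite{LM26}, gives an FPRAS for it. That result makes the second item of the theorem automatic, but does not supply the $\BIS$ and $\SAT$ equivalences. We do not use it: the reductions from $\PMP$ below do not depend on any algorithm for $\PMP$.

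\section{Definitions}\label{sec:defs}

\subsection{Relations}

A {\bf relation} is a set $R\subseteq\{0,1\}^V$, where $V$ is finite and non-empty. We rename and reorder coordinates freely. For $U\subseteq V$, write $x^U$ for the tuple $x$ with its coordinates in $U$ complemented. The relations $\{x^U: x\in R\}$ are the {\bf flips} of $R$, and they include $R$ itself. Write $x\triangle y$ for the set of coordinates at which $x$ and $y$ differ.

A {\bf pin} is a condition $x_i=0$ or $x_i=1$, and an {\bf implication} is a condition $x_i\leq x_j$. A relation is
\begin{itemize}
\item in {\bf NEQ-conj} if it is defined by a conjunction of pins and conditions $x_i=x_j$ and $x_i\neq x_j$;
\item in {\bf IM-conj} if it is defined by a conjunction of pins and implications;
\item {\bf basically binary} if it is a Cartesian product of unary and binary relations;
\item a {\bf delta matroid} if, whenever it contains $x$ and $y$ and $i\in x\triangle y$, it contains $x^{\{i,j\}}$ for some $j\in x\triangle y$, where $j=i$ is allowed.
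\end{itemize}
Empty relations lie in all four classes. We name the following relations:
\begin{gather*}
\NEQ=\{01,10\},\quad \NAND=\{00,01,10\},\quad \OR=\{01,10,11\},\quad \IMP=\{00,01,11\},\\
\EQ_3=\{000,111\},\quad \PM_3=\{100,010,001\},\quad \ADD=\{(a,b,c)\in\{0,1\}^3:a+b=c\}.
\end{gather*}
The flips of $\NAND$ are the binary relations with three tuples, namely $\NAND$, $\OR$ and $\IMP$ up to the order of coordinates. Flipping the last coordinate of $\PM_3$ gives $\ADD$.

\subsection{Shadows}

Let $R\subseteq\{0,1\}^V$ be non-empty, and let $h(x)=\sum_i h_ix_i$ have integer coefficients, possibly all zero. The {\bf face} $R_h$ is the set of tuples of $R$ that maximise $h$. A {\bf shadow} of $R$ is the projection of a face onto a non-empty subset of $V$. Three facts are immediate, and we use them without comment. A projection of a shadow is a shadow. A face of a projection of $R$ is a shadow of $R$. A shadow of a flip of $R$ is a flip of a shadow of $R$.

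Let $\Gamma^+$ consist of $\Gamma$ together with all shadows of its members that have at most three tuples. If $\Gamma$ is finite then so is $\Gamma^+$.

\subsection{\#CSPs}

An instance $I$ of $\CSP(\Gamma)$ has a finite set of variables, rational weights $w_v(0),w_v(1)\geq0$ written in binary for each variable $v$, and a list of constraints $R(v_1,\dots,v_k)$ with $R\in\Gamma$. Its value is
\[ Z(I)=\sum_{x\text{ satisfying all constraints}}\ \prod_v w_v(x_v). \]
The {\bf degree} of a variable counts its occurrences, including repeats within a constraint. The problem $\CSPtwo(\Gamma)$ is the restriction to degrees at most two. A variable of degree zero just contributes the factor $w_v(0)+w_v(1)$, so it does not matter whether these are allowed.

Scaling both weights of a variable scales $Z(I)$ by the same factor. We may therefore assume that the weights of a given instance are integers. Variables introduced by a construction have weights $(1,1)$ unless we say otherwise.

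\subsection{Approximation complexity}

A randomised approximation scheme for $f$ takes an input $I$ and $\epsilon\in(0,1)$, and with probability at least $3/4$ returns a number between $e^{-\epsilon}f(I)$ and $e^{\epsilon}f(I)$. It is an {\bf FPRAS} if its running time is polynomial in $|I|$ and $1/\epsilon$. We write $f\APred g$ if $f$ has such a polynomial-time scheme using any approximation scheme for $g$ as an oracle, called with inverse-polynomial error parameters \cite{DGGJ04}. This relation is transitive, and $\APeq$ means that it holds in both directions.

Let $\IS$ be the problem of counting independent sets in a graph. Let $\PNSAT$ be the problem of counting the assignments that satisfy a given conjunction of pins and implications. The next lemma is the only result we quote.

\begin{lemma}[{\cite[Theorems 1, 3 and 5]{DGGJ04}}]\label{lem:known}
Every function in $\#\mathrm P$ is AP-reducible to $\SAT$. Moreover $\IS\APeq\SAT$ and $\PNSAT\APeq\BIS$.
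\end{lemma}

\section{Reductions}

Throughout, $\Gamma$ is a finite set of relations. Only the first reduction introduces any error.

\begin{lemma}\label{lem:shadow}
$\CSPtwo(\Gamma^+)\APred\CSPtwo(\Gamma)$.
\end{lemma}
\begin{proof}
It is enough to add one shadow at a time. Let $Q$, with $|Q|\leq3$, be the projection onto $U$ of a face $R_h$ of some $R\in\Gamma$. Let $m(q)\geq1$ be the number of tuples of $R_h$ that project to $q\in Q$. We first cancel these multiplicities, by finding positive rationals $c$ and $u_i(b)$ such that
\begin{equation}\label{eq:normalise}
c\,m(q)\prod_{i\in U}u_i(q_i)=1\qquad\text{for all }q\in Q.
\end{equation}
Call $q\in Q$ \emph{private} if at some coordinate $i$ it differs from all other tuples of $Q$. Given two distinct tuples of $Q$, look at a coordinate where they differ. Since $|Q|\leq3$, it shows that one of them is private. So at most one tuple is not private. Start with all $u_i(b)=1$, and choose $c$ so that \eqref{eq:normalise} holds for that tuple, if there is one. Then correct each private $q$ by changing $u_i(q_i)$ at its coordinate $i$, which affects no other tuple of $Q$. For $i\notin U$ put $u_i(0)=u_i(1)=1$.

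Let $I$ be an instance of $\CSPtwo(\Gamma\cup\{Q\})$ with integer weights and $s$ constraints using $Q$. Then $Z=Z(I)$ is an integer. For a positive integer $\lambda$, build $I_\lambda$ as follows. Replace each $Q$-constraint by an $R$-constraint with the same variables at the positions in $U$ and fresh variables elsewhere. For each position $i$ of each new constraint, multiply the weights $w_v(b)$ of the variable there by $u_i(b)\lambda^{h_ib}$, for $b=0,1$. Degrees remain at most two. Put $M=\max_{x\in R}h(x)$ and
\[ Z_\lambda=(c\lambda^{-M})^s\,Z(I_\lambda). \]
By \eqref{eq:normalise}, the satisfying assignments that give every new constraint a tuple of $R_h$ contribute exactly $Z$ to $Z_\lambda$. Any other satisfying assignment gives some new constraint a tuple with $h\leq M-1$, so it contributes at most $1/\lambda$ times its contribution to $Z_1$. Hence
\[ Z\leq Z_\lambda\leq Z+B/\lambda,\qquad\text{where } B=c^s\prod_v\bigl(w_v(0)+w_v(1)\bigr) \]
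is computed from the weights of $I_1$.

Take $\lambda=1+\lceil4B/\epsilon\rceil$, which has polynomially many bits. One oracle call gives, with probability at least $3/4$, an estimate $Y$ within a factor $e^{\epsilon/2}$ of $Z_\lambda$. If $Z=0$ then $Y\leq e^{1/2}/4<1/2$. If $Z\geq1$ then $Y\geq e^{-1/2}>1/2$, and $Y$ is within a factor $e^{\epsilon}$ of $Z$ because $Z\leq Z_\lambda\leq(1+\epsilon/4)Z$. So we return $0$ if $Y<1/2$, and $Y$ otherwise.
\end{proof}

\begin{lemma}\label{lem:flip}
If $\NEQ\in\Gamma$ and $Q$ is a flip of some $R\in\Gamma$, then $\CSPtwo(\Gamma\cup\{Q\})\APred\CSPtwo(\Gamma)$.
\end{lemma}
\begin{proof}
Change each $Q$-constraint to an $R$-constraint. At each flipped position, replace the variable $v$ by a fresh variable $v'$ and add $\NEQ(v,v')$. The value is unchanged and degrees remain at most two.
\end{proof}

\begin{lemma}\label{lem:fanout}
If $\Gamma$ contains a flip $E$ of $\EQ_3$, then $\CSP(\Gamma)\APred\CSPtwo(\Gamma)$.
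\end{lemma}
\begin{proof}
Two coordinates of $E$ are both flipped or both unflipped. Put them first. Then $E(a,b,c)$ says that $a=b$ and $c=a\oplus\delta$, for a constant $\delta\in\{0,1\}$. Given a variable $v$ of degree $d\geq1$, replace its occurrences by fresh variables $v_1,\dots,v_d$, and give its weights to $v_1$. Add variables $s_0,\dots,s_d$ and constraints $E(s_{r-1},s_r,v_r)$ for $1\leq r\leq d$. These force $v_1=\dots=v_d$, and each common value extends uniquely to the $s_r$. Doing this for every $v$ preserves the value and leaves all degrees at most two.
\end{proof}

\begin{lemma}\label{lem:easy}
For every $\Gamma$ we have $\CSPtwo(\Gamma)\APred\SAT$. If $\Gamma\subseteq\Neqconj$, or all members of $\Gamma$ are basically binary, then $\CSPtwo(\Gamma)$ can be evaluated exactly in polynomial time.
\end{lemma}
\begin{proof}
With integer weights, $Z(I)$ counts the ways to choose a satisfying assignment $x$ and integers $1\leq n_v\leq w_v(x_v)$. This is a $\#\mathrm P$ function, so Lemma \ref{lem:known} gives the first claim.

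If $\Gamma\subseteq\Neqconj$, expand the constraints into pins, equalities and disequalities. Each connected component has at most two satisfying assignments, found by propagation, and $Z(I)$ is the product of the values of the components.

If the relations are basically binary, split each constraint into its factors and absorb the unary ones into the weights. The binary factors form a multigraph on the variables with maximum degree two. Its components are paths and cycles, each of which is evaluated by multiplying $2\times2$ matrices.
\end{proof}

\section{Minimal clauses}

Let $R$ be a non-empty relation. A {\bf literal} is one of the functions $x_i$ (positive) or $1-x_i$ (negative), and it is true when it equals $1$. A {\bf clause} is a set of literals on distinct coordinates. It {\bf holds} in $R$ if every tuple of $R$ makes at least one of its literals true. A {\bf minimal clause} of $R$ is a clause that holds in $R$ while none of its proper subsets does.

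Each tuple outside $R$ is excluded by a clause on all the coordinates that holds in $R$, and hence by a minimal clause contained in it. So $R$ \emph{is the conjunction of its minimal clauses}.

\begin{lemma}\label{lem:clause}
Let $C$ be a minimal clause of $R$ and let $\emptyset\neq D\subseteq C$. The relation ``exactly one literal of $D$ is true'', on the coordinates of $D$, is a shadow of $R$. In particular, if $|C|\geq3$ then a flip of $\PM_3$ is a shadow of $R$.
\end{lemma}
\begin{proof}
The function $\sum_{\ell\in D}\ell+2\sum_{\ell\in C\setminus D}\ell$ is at least $1$ on $R$. It equals $1$ precisely when $C$ has a single true literal and that literal lies in $D$. By minimality, each literal of $C$ is the only true one for some tuple of $R$. So the minimisers of this function form a face with the required projection.
\end{proof}

\begin{lemma}\label{lem:neq}
If $R\notin\Imconj$, then $\NEQ$ is a shadow of $R$.
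\end{lemma}
\begin{proof}
A non-empty clause with at most one literal of each sign is a pin or an implication. So some minimal clause has two literals of the same sign. Apply Lemma \ref{lem:clause} to these two.
\end{proof}

\begin{lemma}\label{lem:nand}
If $R\notin\Neqconj$, then a flip of $\NAND$ is a shadow of $R$.
\end{lemma}
\begin{proof}
If some minimal clause has three or more literals, project the flip of $\PM_3$ from Lemma \ref{lem:clause} onto two coordinates. Otherwise $R$ is the conjunction of its unary and binary projections, so one of these is outside NEQ-conj. A unary or binary relation outside NEQ-conj has exactly three tuples, and is therefore a flip of $\NAND$.
\end{proof}

\begin{lemma}\label{lem:ternary}
If $R$ is not basically binary, then a flip of $\EQ_3$ or of $\PM_3$ is a shadow of $R$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:clause} we may assume that all minimal clauses have at most two literals. If the coordinate pairs of the two-literal minimal clauses were pairwise equal or disjoint, $R$ would be basically binary. So there are minimal clauses on, say, $\{1,2\}$ and $\{1,3\}$. After flipping $R$, they forbid
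\[ (x_1,x_2)=(1,1)\qquad\text{and}\qquad(x_1,x_3)=(c,1) \]
for some $c\in\{0,1\}$. Let $P$ be the projection of $R$ onto $\{1,2,3\}$. By minimality of the two clauses, each of $x_1,x_2,x_3$ takes the value $1$ somewhere in $P$.
\begin{itemize}
\item If $c=0$, then $x_2=1$ forces the tuple $010$, and $x_3=1$ forces $101$. Maximising $x_2+x_3$ over $P$ gives $\{010,101\}$.
\item If $c=1$, then $x_1=1$ forces the tuple $100$. When $011\in P$, maximising $2x_1+x_2+x_3$ gives $\{100,011\}$. When $011\notin P$, no tuple of $P$ has two 1s, and maximising $x_1+x_2+x_3$ gives $\PM_3$.\qedhere
\end{itemize}
\end{proof}

\section{Main theorem}

\begin{mainagain}
\mainstatement
\end{mainagain}
\begin{proof}
Lemma \ref{lem:easy} covers the tractable cases. For any other $\Gamma$, Lemmas \ref{lem:nand} and \ref{lem:ternary} give shadows $N,T\in\Gamma^+$ of members of $\Gamma$, where $N$ is a flip of $\NAND$ and $T$ is a flip of $\EQ_3$ or $\PM_3$. If some member of $\Gamma$ is not a delta matroid, we take $T$ to be a flip of $\EQ_3$, using Lemma \ref{lem:nondelta} below. By Lemma \ref{lem:shadow}, a reduction to $\CSPtwo(\Gamma^+)$ gives a reduction to $\CSPtwo(\Gamma)$. It remains to verify the following table.
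\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$\Gamma\subseteq\Imconj$ & $T$ is a flip of & conclusion\\
\hline
yes & $\PM_3$ & does not occur, by Lemma \ref{lem:lattice}\\
yes & $\EQ_3$ & $\CSPtwo(\Gamma)\APeq\BIS$\\
no & $\EQ_3$ & $\PMP\APred\CSPtwo(\Gamma)\APeq\SAT$\\
no & $\PM_3$ & $\PMP\APred\CSPtwo(\Gamma)$\\
\hline
\end{tabular}
\end{center}

In the second row, $N$ is $\IMP$ by Lemma \ref{lem:lattice}. Given a bipartite graph with sides $A$ and $B$, impose $x_a\leq x_b$ for each edge $ab$ with $a\in A$ and $b\in B$. An assignment satisfies these constraints exactly when $\{a\in A:x_a=1\}\cup\{b\in B:x_b=0\}$ is independent. With Lemma \ref{lem:fanout} this gives
\[ \BIS\APred\CSP(\Gamma^+)\APred\CSPtwo(\Gamma^+). \]
The upper bound $\CSPtwo(\Gamma)\APred\BIS$ is Lemma \ref{lem:bis}.

In the last two rows $\NEQ\in\Gamma^+$ by Lemma \ref{lem:neq}, so Lemma \ref{lem:flip} lets us add a flip of $N$ or of $T$. In the third row we add $\NAND$. Placing it on each edge of a graph counts independent sets, so Lemmas \ref{lem:known}, \ref{lem:fanout} and \ref{lem:flip} give
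\[ \SAT\APred\IS\APred\CSP(\Gamma^+\cup\{\NAND\})\APred\CSPtwo(\Gamma^+\cup\{\NAND\})\APred\CSPtwo(\Gamma^+). \]
The upper bound is Lemma \ref{lem:easy}. Also $\PMP\APred\SAT$, because $\PMP$ is in $\#\mathrm P$. In the fourth row we add $\ADD$ and apply Lemma \ref{lem:pm}.
\end{proof}

\begin{lemma}\label{lem:nondelta}
If $R$ is not a delta matroid, then a flip of $\EQ_3$ is a shadow of $R$.
\end{lemma}
\begin{proof}
Let the exchange axiom fail at $x,y\in R$ and $i\in x\triangle y$. Flip $R$ so that $x$ is the all-zero tuple, and identify each tuple with its set of 1s. Choose an inclusion-minimal $S\in R$ with $i\in S\subseteq y$. The failure of exchange gives $k=|S|\geq3$. Put
\[ h(z)=(k-1)z_i-\sum_{j\in S\setminus\{i\}}z_j-k\sum_{j\notin S}z_j. \]
Then $h(\emptyset)=h(S)=0$, and $h(z)<0$ whenever $z\not\subseteq S$. A non-empty proper subset $z\in R$ of $S$ omits $i$ by minimality, so it also has $h(z)<0$. Thus $R_h=\{\emptyset,S\}$, whose projection onto three coordinates of $S$ is $\EQ_3$.
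\end{proof}

\begin{lemma}\label{lem:lattice}
No shadow of a relation $R\in\Imconj$ is $\NAND$, $\OR$ or a flip of $\PM_3$.
\end{lemma}
\begin{proof}
Pins and implications are preserved by coordinatewise minimum $\wedge$ and maximum $\vee$, so $R$ is closed under both. So is each face $R_h$, because $h(x\wedge y)+h(x\vee y)=h(x)+h(y)$. Hence so is each shadow. This excludes $\NAND$ and $\OR$. In a flip of $\PM_3$, two coordinates are both unflipped or both flipped, and the projection onto them is $\NAND$ or $\OR$.
\end{proof}

\begin{lemma}\label{lem:bis}
If $\Gamma\subseteq\Imconj$, then $\CSPtwo(\Gamma)\APred\BIS$.
\end{lemma}
\begin{proof}
The constraints expand into pins and implications. By Lemma \ref{lem:known}, it suffices to replace integer weights by pins and implications too.

For each integer $m\geq1$ we build a conjunction of implications $\phi_m$, on at most $2\log_2m$ variables, with exactly $m$ satisfying assignments. The formula $\phi_1$ has no variables. To get $\phi_{2m}$, add an unconstrained variable to $\phi_m$. To get $\phi_{2m+1}$, add to $\phi_{2m}$ a variable $z$ and the implications $y\leq z$ for all earlier variables $y$. Then $z=1$ leaves $2m$ assignments and $z=0$ leaves one.

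Replace a weight $w_v(1)=m\geq1$ by a fresh copy of $\phi_m$, with $y\leq x_v$ for each of its variables $y$. The copy has $m$ satisfying assignments when $x_v=1$, and one when $x_v=0$. For $w_v(0)=m\geq1$ use $x_v\leq y$ instead. Replace a weight $w_v(b)=0$ by the pin $x_v=1-b$. The resulting formula has polynomial size and exactly $Z(I)$ satisfying assignments.
\end{proof}

\begin{lemma}\label{lem:pm}
$\PMP\APred\CSPtwo(\{\ADD\})$.
\end{lemma}
\begin{proof}
If the graph has an isolated vertex, return $0$. Otherwise take a variable $x_e$ for each edge $e$. At a vertex with edges $e_1,\dots,e_d$, add fresh variables $s_0,\dots,s_d$ and the constraints $s_{r-1}+x_{e_r}=s_r$ for $1\leq r\leq d$. Give $s_0$ the weights $(1,0)$ and $s_d$ the weights $(0,1)$. These constraints have a solution with $s_0=0$ and $s_d=1$ exactly when $x_{e_1}+\dots+x_{e_d}=1$, and the solution is then unique. All degrees are at most two, and the value of the instance is the number of perfect matchings.
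\end{proof}

\end{document}
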